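\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ud}{{\updownarrow}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}

\begin{document}

\begin{titlepage}
\begin{center}
{\large Completeness of the Bethe ansatz for the coupled asymmetric\\ six-vertex free-fermion models}
\vspace{2cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We determine the complete spectrum of the transfer matrices of the Shiroishi--Wadati bilayer vertex models when both of their constants are non-zero. The spectrum is given by the polynomial solutions of two functional equations for a $2\times2$ matrix: no eigenvalue is missed and no solution is spurious. The result holds under two explicit conditions on the parameters, for homogeneous and inhomogeneous lattices, and for twisted and periodic boundary conditions. It includes the periodic Hubbard chain of any length at any non-zero coupling. For generic parameters we also prove that the Bethe vectors form a basis. No string hypothesis is used.
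\end{abstract}
\vspace{.2cm}
\centerline{PACS numbers: 05.50.+q, 02.30.Ik, 71.10.Fd}
\vspace{.2cm}
\centerline{Keywords: Integrable models, Bethe ansatz, Completeness, Hubbard model}
\vspace{.2cm}
\end{titlepage}

Two six-vertex models at the free-fermion point can be coupled without destroying their integrability. Shastry obtained in this way the vertex model underlying the Hubbard chain \cite{SA}, and Shiroishi and Wadati extended the construction to asymmetric weights \cite{SW}. Their solution depends on two constants $A$ and $B$. The branches $AB=0$ were treated by Martins with the algebraic Bethe ansatz \cite{MA}. The general case has since been related to the centrally extended $su(2|2)$ $S$-matrix \cite{BE,MM,MST}, for which Bethe equations, eigenvalues and Bethe vectors are available \cite{BE,MM,MR}.

These works do not decide which solutions of the Bethe equations belong to eigenstates, nor whether every eigenvalue is obtained. For the Hubbard chain the states were counted by Essler, Korepin and Schoutens under the string hypothesis \cite{EKS}. Maillet, Niccoli and Vignoli proved that the spectrum is simple for generic inhomogeneities and twists, but left its characterization open \cite{MNV}. Functional relations of $su(2|2)$ type were found by Cavagli\`a et al.\ \cite{CA} and by Ekhammar and Volin \cite{EV}. For rational spin chains such relations are known to give the exact spectrum \cite{MTV,TA,CLV}. We are not aware of a proof of this kind for the Hubbard chain or for any other model with $AB\neq0$.

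In this letter we give such a proof. We first derive the Bethe vectors directly from the Boltzmann weights, in a form whose non-vanishing can be controlled. The resulting eigenvalue formula is the known one, and the functional equations we use are a matrix arrangement of the relations of \cite{CA,EV}. The new results are the statements (I)--(IV) below and their consequence for the Hubbard chain.

Each line of the lattice carries parameters $a,b,c,d,\theta$ subject to
\begin{equation}
ad+bc=1,\qquad \frac{A\theta}{ac}+\frac{B}{\theta bd}=2\eta ,
\end{equation}
where the coupling $\eta$ is common to all lines. We use the light-cone form of the weights \cite{MST}. In one layer, an unprimed and a primed line interact through the operators
\begin{equation}
\begin{array}{ll}
L^+\ket{00}=ad'\ket{00}, & L^-\ket{00}=bc'\ket{00},\\
L^+\ket{01}=cd'\ket{01}+\ket{10},\qquad & L^-\ket{01}=-dc'\ket{01},\\
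L^+\ket{10}=-ab'\ket{10}, & L^-\ket{10}=ba'\ket{10}+\ket{01},\\
L^+\ket{11}=cb'\ket{11}, & L^-\ket{11}=da'\ket{11}.
\end{array}
\label{Lpm}
\end{equation}
With two commuting layers $\up,\dn$ a line has the four states $\ket0,\ket\up,\ket\dn,\ket\ud$, and the Lax operator is
\begin{equation}
\mathcal L=\rho_+L^+_\up L^+_\dn+\rho_-L^-_\up L^-_\dn+L^+_\up L^-_\dn+L^-_\up L^+_\dn,
\qquad
\rho_+=\frac{a'd}{ad'}\frac{\cN}{\cD},\quad \rho_-=\frac{cb'}{bc'}\frac{\cN}{\cD},
\label{Lax}
\end{equation}
where we abbreviate
\begin{equation}
\cN=\theta'ad'-\theta bc',\quad \cD=\theta da'-\theta'cb',\quad \cV=\theta'ad'+\theta bc',\quad \Delta=a'd'-bc .
\end{equation}
For $AB=0$ these are the couplings of \cite{MA}.\footnote{In the notation of \cite{MA}, $(a,b,c,d)=(a_-,b_-,b_+,a_+)$ and $\rho_\pm=1+2f_1\pm2f_2$. To compare with the printed formulae one has to interchange $a_\pm$ in its Eq.~(1) and multiply the first term of its Eq.~(4) by $1+f_1$.} When one layer is empty, $\mathcal L$ acts on the other as $\Delta(\theta'L^++\theta L^-)/\cD$. We therefore put $R=\cD\mathcal L/(\Delta\cV)$, which leaves the empty state fixed.

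From now on $AB\neq0$, and we rescale $\theta$ and $\eta$ so that $A=B=1$. To include the point $b=c=0$ we define a line as a set $(a,b,c,d,\theta,\beta)$ with $ad\theta\beta\ne0$ and
\begin{equation}
ad+bc=1,\qquad \beta=1-2\eta\theta bd,\qquad \beta ac=-\theta^2bd ,
\label{line}
\end{equation}
and we read $b/c$ in (\ref{Lax}) as $-\beta a/(\theta^2d)$. Let $x=\theta b/a$, $\xi=-c/(\theta d)$ and $u(y)=y+1/y$. Then $x=\beta\xi$, and $u(x)-u(\xi)=2\eta$ when $\xi\neq0$. A line is fixed by arbitrary non-zero $a,\theta$ and by a point of the curve
\begin{equation}
(1-\beta)(1-\beta\xi^2)=2\eta\beta\xi,\qquad \beta\neq0,\quad \beta\xi^2\neq1 .
\label{curve}
\end{equation}
This curve is irreducible. For $\eta=0$ it reduces to $\beta=1$, and otherwise its discriminant $4\beta[\eta^2\beta+(1-\beta)^2]$ in $\xi$ is not a square.

We take $N\ge1$ vertical lines and an auxiliary line $0$. In the sector with $k$ particles $\up$ and $m$ particles $\dn$ we set $n=k+m$ and define
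\begin{equation}
T=\tr_0\left[\diag(1,z_\up,z_\dn,z_\up z_\dn)_0\,R_{0N}\cdots R_{01}\right],\quad
z_\up=(-1)^{k-1}q_\up,\quad z_\dn=(-1)^{m-1}q_\dn .
\label{T}
\end{equation}
The twists $q_\up,q_\dn\neq0$ are arbitrary. The choice $q_\sigma=1$ gives periodic fermions and $z_\sigma=1$ gives the periodic vertex model. By an eigenvalue we mean a rational function of the auxiliary line whose eigenvector does not depend on that line. The coupling, the vertical lines and the twists form a variety $\Pi$. It is cut out by the $N$ equations (\ref{curve}) and its fibres over $\eta$ are irreducible of the expected dimension, so $\Pi$ is irreducible. The same holds for its subvariety of homogeneous lattices.

We now turn to the Bethe vectors. They depend on a set $t$ of $n$ charge roots $y\neq0$ and $m$ spin roots $w$. We introduce
\begin{equation}
\begin{gathered}
\zeta(y,y')=\frac1{y-y'},\qquad \zeta(w,w')=\frac{w-w'+2\eta}{w-w'},\\
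\zeta(y,w)=u(y)-w-\eta,\qquad \zeta(w,y)=w-u(y)-\eta ,
\end{gathered}
\end{equation}
and for each line $l(y)=ay-\theta b$, $r(y)=cy+\theta d$, $l(w)=r(w)=1$. When their arguments are sets, these functions stand for the product over all elements. As in \cite{FO}, functions of sets of roots form an associative algebra under
\begin{equation}
(F\star G)(t)=\sum_{t=I\sqcup Y}F(I)\,G(Y)\,\zeta(I,Y),
\end{equation}
and multiplication by $l$ or $r$ is an automorphism of it. To a line we attach the vector
\begin{equation}
\varphi(\emptyset)=\ket0,\quad \varphi(y)=\ket\up,\quad \varphi(y,w)=\ket\dn,\quad
\varphi(y_1,y_2,w)=\Big(1-\frac{\beta}{y_1y_2}\Big)\ket\ud ,
\end{equation}
which vanishes on all other sets. The Bethe vector, a variant of the wave function of \cite{BE}, is
\begin{equation}
\Psi(t)=\sum_{t=I_1\sqcup\dots\sqcup I_N}\varphi_1(I_1)\otimes\dots\otimes\varphi_N(I_N)\prod_{i<j}\zeta(I_i,I_j)\,r_j(I_i)\,l_i(I_j).
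\label{Psi}
\end{equation}

The only property of $R$ that we need is that it exchanges two neighbouring lines,
\begin{equation}
R\,\psi=\tilde\psi,\qquad \psi=(r'\varphi)\star(l\varphi'),\qquad \tilde\psi=(r\varphi')\star(l'\varphi),
\label{exch}
\end{equation}
where each vector stays in the tensor factor of its own line. It suffices to prove this for generic parameters. On one line let $\gamma$ remove the particle $\up$, and let $\omega=\ket\up\bra\dn$, $\sigma=(-1)^k$, $\epsilon=(-1)^n$. Let $F_y$ equal $1/y$ on a single charge root and $F_w$ equal $1$ on a single spin root, both vanishing on other sets. Then
\begin{equation}
b\,(rF_y)\star\varphi+d\,(\sigma\varphi)\star(lF_y)=\gamma\varphi,\qquad
F_w\star\varphi-(\epsilon\varphi)\star F_w=-2\eta\,\omega\varphi .
\label{one}
\end{equation}
To check the first identity, note that the $\star$ product of functions of one charge root is their determinant divided by $\prod_{i<j}(y_i-y_j)$, and that
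\[
br+dl=y,\qquad [br(u-w-\eta)+dl(u-w+\eta)]/y=g(y)+{\rm const},\qquad g=y+\beta/y .
\]
The four components of its left side are thus $1$, $1\star1=0$, $g\star1=1-\beta/(y_1y_2)$ and $g\star g\star1=0$. In the second identity the components along $\ket0$ and $\ket\up$ are $0$ and $-2\eta$. The other two vanish, since each is the symmetrization of a symmetric multiple of the antisymmetric function $(w_1-w_2-2\eta)\zeta(w_1,w_2)$.

Applying (\ref{one}) to the two lines in turn we obtain
\begin{equation}
\begin{aligned}
\Gamma\psi&=bb'(rr'F_y)\star\psi-dd'(\sigma\sigma'\psi)\star(ll'F_y), &\qquad \Gamma&=b'\gamma-d\,\sigma\gamma',\\
-2\eta\,\Theta\psi&=F_w\star\psi-(\epsilon\epsilon'\psi)\star F_w, & \Theta&=\omega+\epsilon\omega' .
\end{aligned}
\label{two}
\end{equation}
The same relations hold for $\tilde\psi$ with $\tilde\Gamma=b\gamma'-d'\sigma'\gamma$ and $\tilde\Theta=\omega'+\epsilon'\omega$. From (\ref{Lpm}) one reads off $\tilde\Gamma L_\up^\pm=L_\up^\pm\Gamma$, so $\tilde\Gamma R=R\Gamma$. We also have $\tilde\Theta R=R\Theta$ in the sectors $(k,m)=(0,1),(1,2),(0,2),(1,1)$. In the first two, $\Theta$ and $\tilde\Theta$ are the interchange of the layers, which commutes with $R$. In the last two it is enough to observe that $\ket{\dn,\dn}$ and $\ket{\up,\dn}-\ket{\dn,\up}$ have the opposite eigenvalues $\pm(\rho_+acb'd'+\rho_-bda'c'+ada'd'+bcb'c')$ under $\mathcal L$.

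We now show that $\chi=R\psi-\tilde\psi$ vanishes, by induction on the number of roots. By (\ref{two}) and the induction hypothesis, $\tilde\Gamma\chi=0$ in all sectors and $\tilde\Theta\chi=0$ in the four sectors above. Since $\tilde\Gamma$ is injective for $k=2$ and $\tilde\Theta$ is injective for $m>k$, only the sectors $(1,0)$ and $(1,1)$ remain. There $\chi$ is a multiple of $b\ket{10}+d'\ket{01}$ and of its tensor square, respectively, so one component suffices in each case. For $(1,0)$ it is the identity $(\theta ba'-\theta'ab')r'+\theta'l=\cV l'$. For $(1,1)$ we put $h=\theta bd$ and use the row
\[
\frac{d'}{a'}\Delta\cV\bra{\ud,0}R=\frac{b'}{c'}(\cN-\Delta\cV)\bra{\ud,0}+(h-h')\big(\bra{\up,\dn}+\bra{\dn,\up}\big)+\frac da\cN\bra{0,\ud}.
\]
Write $f^{(2)}=f(y_1)f(y_2)$, $C=r'(y_1)l(y_2)+r'(y_2)l(y_1)$ and $G=1-\beta/(y_1y_2)$. The three covectors on the right take on $\psi$ the values $Gr'^{(2)}$, $[1-1/(y_1y_2)]C+2\eta\cV$ and $G'l^{(2)}$, while $\langle\ud,0|\tilde\psi\rangle=Gl'^{(2)}$. Hence
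\begin{equation}
\frac{d'}{a'}\Delta\cV\,\langle\ud,0|\chi\rangle=GX+2\eta(h-h')\Big(\cV-\frac{Z}{y_1y_2}\Big),
\label{scalar}
\end{equation}
where, on collecting the coefficients of $y_1y_2$, $y_1+y_2$ and $1$,
\begin{align*}
Z&\equiv hC+\frac da\cN l^{(2)}=\cV\Big(ad\,y_1y_2-\frac{\theta^2b^2d}{a}\Big),\\
X&\equiv Z-h'C+\frac{b'}{c'}(\cN-\Delta\cV)r'^{(2)}-\frac{d'}{a'}\Delta\cV\,l'^{(2)}=\cV bc\,(\beta-\beta').
\end{align*}
The last bracket in (\ref{scalar}) equals $\cV bc\,G$, and $\beta-\beta'=-2\eta(h-h')$. So (\ref{scalar}) vanishes and (\ref{exch}) is proved.

The next step is the action of the transfer matrix. From here on $l=\prod_{j=1}^Nl_j$ and $r=\prod_{j=1}^Nr_j$, and $x,\xi$ without index refer to a generic auxiliary line. We put $z(y)=z_\up$ and $z(w)=z_\dn/z_\up$. We call $t$ regular if $\zeta$ is finite and non-zero on all its pairs, and we impose
\begin{equation}
z(\tau)\,l(\tau)\,\zeta(t\setminus\tau,\tau)=r(\tau)\,\zeta(\tau,t\setminus\tau),\qquad \tau\in t .
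\label{BAE0}
\end{equation}
For regular $t$ the same relation then holds with any subset in place of $\tau$. By (\ref{exch}), the monodromy matrix $R_{0N}\cdots R_{01}$ maps $\Psi_L=(r\varphi_0)\star(l_0\Psi)$ to $\Psi_R=(r_0\Psi)\star(l\varphi_0)$. In the spirit of \cite{HU} we evaluate these vectors on sets enlarged by
\[
\Sigma_0=\emptyset,\quad \Sigma_1=\{x\},\quad \Sigma_2=\{x,v\},\quad \Sigma_3=\{x,v,\xi\}.
\]
Here $x,\xi$ are charge roots and $v=u(x)-\eta=u(\xi)+\eta$ is a spin root, so that $l_0(x)=\zeta(x,v)=\zeta(v,\xi)=0$.

Number the auxiliary states by $s=0,1,2,3$ and write $\varphi_0(I)=\hat\varphi(I)\ket{s}$ with $s=\#I$. Define a $4\times4$ matrix of functions on the subsets of $t$ by $\mathcal A_{is}(I)=\hat\varphi(\Sigma_i\cup I)/[\zeta(\Sigma_i,I)l_0(I)]$ if $\#I=s-i$, and by zero otherwise. It is triangular with non-zero constants on the diagonal, so it has a two-sided $\star$ inverse $\mathcal C$. The three zeros above force all of $\Sigma_j$ onto the auxiliary line in $\Psi_L(\Sigma_j\cup Y)$. Therefore
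\[
U_j(Y)\equiv\frac{\Psi_L(\Sigma_j\cup Y)}{r(\Sigma_j)\zeta(\Sigma_j,Y)l_0(Y)}=\sum_s\ket s\otimes\big((r\mathcal A_{js})\star\Psi\big)(Y),
\qquad \ket s\otimes\Psi=\sum_j(r\mathcal C_{sj})\star U_j .
\]
In $\Psi_R(\Sigma_j\cup Y)$ the same zeros force the part of $\Sigma_j$ on the auxiliary line to be some $\Sigma_i$ with $i\le j$. Applying the monodromy matrix and taking the twisted trace, we find
\begin{gather*}
T\Psi(t)=\sum_{i\le s\le j}\ \sum_{t=I\sqcup I'\sqcup Y}\mathcal A_{is}(I')\,\mathcal C_{sj}(I)\,\big[z(I')l(I')\zeta(I\cup Y,I')\big]\,r(I)\,\zeta(I,Y)\,V_{ij}(Y),\\
V_{ij}(Y)=\frac{z(\Sigma_i)\,l(\Sigma_i)\,\zeta(Y',\Sigma_i)\,r_0(Y')}{r(\Sigma_j)\,\zeta(\Sigma_j,Y)\,l_0(Y)}\,\Psi(Y'),\qquad Y'=Y\cup(\Sigma_j\setminus\Sigma_i).
\end{gather*}
By (\ref{BAE0}) the square bracket equals $r(I')\zeta(I',I)\zeta(I',Y)$. The sum over $s,I,I'$ then produces the factor $(\mathcal A\star\mathcal C)_{ij}(t\setminus Y)$, which vanishes unless $i=j$ and $Y=t$. All unwanted terms thus cancel, and $T\Psi=\sum_iV_{ii}(t)=\Lambda\Psi$.

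To make this explicit, let $Q_1(y)$ and $p(u)$ be polynomials whose zeros are the charge and spin roots. We write $\bar f(y)=f(1/y)$, identify Laurent polynomials obeying $\bar f=f$ with polynomials in $u$, and set $f^\pm(u)=f(u\pm\eta)$. With $S(u)=Q_1\bar Q_1$ the eigenvalue is
\begin{multline}
\Lambda=\Big(\frac{c_0}{a_0}\Big)^n\frac{Q_1(1/\xi)}{Q_1(x)}\bigg\{1-q_\up\frac{l(x)}{r(x)}\frac{p(v+2\eta)}{p(v)}\\
+q_\dn\frac{l(x)}{r(x)}\frac{S(v+\eta)}{S(v-\eta)}\Big[q_\up\frac{l(\xi)}{r(\xi)}-\frac{p(v-2\eta)}{p(v)}\Big]\bigg\},
\label{Lam}
\end{multline}
and the Bethe equations (\ref{BAE0}) read
\begin{equation}
\begin{aligned}
q_\up\, l\,p^+&=r\,p^- &&\text{at the zeros of }Q_1,\\
q_\dn S(w+\eta)\,p(w-2\eta)&=-q_\up S(w-\eta)\,p(w+2\eta)\quad &&\text{at the zeros of }p .
\end{aligned}
\label{BAE}
\end{equation}

Equations (\ref{BAE}) lose their meaning when roots collide or differ by exact shifts, so we replace them by functional equations. Define
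\[
D^-=l\bar l,\quad E=l\bar r+r\bar l,\quad J=l\bar r-r\bar l,\quad
\mu_j=\frac{a_j^2\beta_j}{\theta_j^2d_j^2},\quad \mu=\prod_{j=1}^N\mu_j,\quad \kappa=\frac1{\mu q_\up q_\dn}.
\]
Equation (\ref{curve}) gives $D^+=\mu\, r\bar r$. Put $K=\diag(q_\up,q_\dn)$ and $K'=\diag(1,\kappa)$. The unknowns are a $2\times2$ matrix $P(u)$ of polynomials and a row $Q=(Q_1,Q_2)$ of Laurent polynomials in $y$. The equations are
\begin{equation}
\det P=D,\qquad M\equiv\adj(P^-)\,K\,P^+K'=r\bar l\,\mathbf 1+\begin{pmatrix}\bar Q_2\\-\bar Q_1\end{pmatrix}(Q_1,Q_2),
\label{sys}
\end{equation}
where $\adj$ is the adjugate. They are invariant under $Q\to y^jQ$. They are also invariant under the gauge group $\mathcal G$ of maps $(P,Q)\to(gPg',Qg')$, with constant $g,g'\in SL_2$ commuting with $K,K'$ respectively.

Since $\bar M=M$, a solution satisfies
\begin{equation}
Q_1\bar Q_2-\bar Q_1Q_2=J,\quad \tr M=E,\quad S=-M_{21}=q_\up P_{11}^+P_{21}^--q_\dn P_{11}^-P_{21}^+ .
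\label{cons}
\end{equation}
Multiplying $M$ by $P^-$ and $\adj M=E\mathbf 1-M$ by $KP^+K'$ on the left, we also get
\begin{align}
\bar l\,(K_{ii}\,lP_{i1}^+-rP_{i1}^-)&=(P_{i1}^-\bar Q_2-P_{i2}^-\bar Q_1)\,Q_1,\qquad i=1,2,\label{Fa}\\
\bar r\,(q_\up lP_{11}^+-rP_{11}^-)&=q_\up(P_{11}^+\bar Q_2-\kappa P_{12}^+\bar Q_1)\,Q_1 .\label{Fb}
\end{align}
With $p=P_{11}$, Eqs.~(\ref{cons}) and (\ref{Fa}) imply (\ref{BAE}) provided $\bar l\ne0$ at the charge roots. We now insert (\ref{Fa}) at $y=x$ into the first line of (\ref{Lam}), and (\ref{Fb}) at $y=\xi$ into the second. Because $l\bar l(x)=D(v)=\mu\, r\bar r(\xi)$, the terms containing $P_{12}$ cancel and we are left with
\begin{equation}
\Lambda=\Big(\frac{c_0}{a_0}\Big)^n\frac{\Omega(1/x,1/\xi)}{\kappa\,r(x)\,l(1/x)},\qquad
\Omega(y,y')=\det\begin{pmatrix}Q(y)K'\\ Q(y')\end{pmatrix}.
\label{LamQ}
\end{equation}
This expression is gauge invariant, and it agrees with (\ref{Lam}) whenever $P_{11}Q_1\neq0$.

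We are now in a position to state the results. Let $\delta=1$ if $q_\up=q_\dn$ and $\delta'=1$ if $\kappa=1$, and let them be zero otherwise. We call a solution of (\ref{sys}) \emph{normal of type} $(k,m)$ if
\begin{equation}
\begin{pmatrix}\deg P_{11}&\deg P_{12}\\ \deg P_{21}&\deg P_{22}\end{pmatrix}=
\begin{pmatrix}m&N-k+\delta'\\ k+\delta&N-m+\delta+\delta'\end{pmatrix},\qquad 0\le k,m\le N,
\label{deg}
\end{equation}
the entries $P_{11},P_{21}$ are monic, and $Q_1$ is a polynomial of degree $n=k+m$ with $Q_1(0)\ne0$. If $\delta=1$ we further require $m\le k$ and that $P_{21}$ has no term $u^m$. If $\delta'=1$ we require $n\le N$ and that $P_{12}$ has no term $u^m$. We assume $\eta\neq0$ and the two conditions
\begin{align}
&\text{no product of two of }x_1,\dots,x_N,\xi_1,\dots,\xi_N\text{, squares included, equals }1,\label{H1}\\
&q_\sigma\prod_{j=1}^N a_j\neq\prod_{j=1}^N c_j,\qquad q_\sigma\prod_{j=1}^N(-b_j)\neq\prod_{j=1}^N d_j,\qquad\sigma=\up,\dn .\label{H2}
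\end{align}
Then the following statements hold.

\medskip
\noindent(I) \emph{Every solution of (\ref{sys}) is brought to a normal one by $\mathcal G$ and $Q\to y^jQ$. There are finitely many normal solutions.}

\medskip
\noindent(II) \emph{For generic points of $\Pi$, and also for generic homogeneous lattices, there are exactly $\binom Nk\binom Nm$ normal solutions of type $(k,m)$, up to the sign of $Q$. Their roots are regular and their Bethe vectors form a basis of eigenvectors of the sector $(k,m)$.}

\medskip
\noindent(III) \emph{Every eigenvalue of $T$ in the sector $(k,m)$ equals $\mu_0^{-j}\Lambda$, where $\Lambda$ is the function (\ref{LamQ}) of a normal solution of some type $(k_0,m_0)$ and $n=n_0+2j$ with $n_0=k_0+m_0$. Here $j=0$ if $\delta'=0$, and $0\le j\le N-n_0$ if $\delta'=1$. If $\delta=\delta'=0$ the type is $(k,m)$.}

\medskip
\noindent(IV) \emph{For every normal solution of type $(k,m)$ the function (\ref{LamQ}) is an eigenvalue of $T$ in the sector $(k,m)$. Two normal solutions with the same eigenvalue are gauge equivalent.}

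\medskip
Before proving them we record the meaning of the two conditions. Condition (\ref{H1}) says that $l\bar r$ and $r\bar l$ have no common zero with $y\neq0$. Moreover the coefficient of $y^N$ in $l\bar r$ is non-zero. Thus $J\neq0$, and $E$ and $\det M=l\bar l r\bar r$, regarded as forms of degrees $N$ and $2N$, have no common zero on the projective $u$-line. Next let $e_\sigma=q_\sigma+1/(\mu q_\sigma)$, so that $e_\up-e_\dn=(q_\up-q_\dn)(1-\kappa)$. The coefficient of $u^N$ in $E-e_\sigma D$ equals that in $-(q_\sigma l-r)(q_\sigma\bar l-\bar r)/q_\sigma$. So (\ref{H2}) says that $E-e_\sigma D$ has degree exactly $N$.

We begin with (I). The trace condition reads
\begin{equation}
q_\up P_{11}^+P_{22}^-+q_\dn\kappa P_{11}^-P_{22}^+-q_\dn P_{12}^-P_{21}^+-q_\up\kappa P_{12}^+P_{21}^-=E .
\label{trace}
\end{equation}
If $\delta=\delta'=0$, we compare its top coefficients with those of $\det P=D$. Since $e_\up\neq e_\dn$, both $P_{11}P_{22}$ and $P_{12}P_{21}$ have degree $N$, with leading coefficients fixed by the parameters. In the remaining cases we use $\mathcal G$ to arrange that $\deg P_{12}<\deg P_{22}$ if $\delta=1$, and $\deg P_{21}<\deg P_{22}$ if $\delta'=1$. Eliminating $P_{11}$ from (\ref{trace}) gives
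\begin{equation}
\begin{gathered}
W_1W_2=E\,P_{22}^+P_{22}^--q_\up D^+(P_{22}^-)^2-q_\dn\kappa D^-(P_{22}^+)^2,\\
W_1=q_\up P_{12}^+P_{22}^--q_\dn P_{12}^-P_{22}^+,\qquad W_2=P_{21}^+P_{22}^--\kappa P_{21}^-P_{22}^+ .
\end{gathered}
\label{WW}
\end{equation}
By (\ref{H2}) the product $W_1W_2$ has degree $2\deg P_{22}+N$. On the other hand $\deg W_1=\deg P_{12}P_{22}-\delta$ and $\deg W_2=\deg P_{21}P_{22}-\delta'$. Hence $P_{12}P_{21}$, and with it $P_{11}P_{22}$, has degree $N+\delta+\delta'$. This is (\ref{deg}) together with the stated inequalities. The other conditions on $P$ are reached by triangular gauge transformations, and (\ref{WW}) then fixes the leading coefficients of $P_{12}$ and $P_{22}$.

It follows that $Q_1\bar Q_1=S$ has degree $n$ and $Q_2\bar Q_2=\kappa W_1$ has degree $2N-n+2\delta'$. We shift $Q$ so that the exponents of $Q_1$ run from $0$ to $n$. The exponents of $Q_1\bar Q_2$ span an interval of length $2N+2\delta'$. This interval is centred at zero, for otherwise $J$ would contain a power above $y^N$. Therefore
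\begin{equation}
\text{the extreme exponents of $Q_2$ are $n-N-\delta'$ and $N+\delta'$.}
\label{expo}
\end{equation}
A given $P$ allows only finitely many $Q$, because $Q_1$ is a factor of $S$ and determines $Q_2$.

To finish the proof of (I) it is enough to show that the normal matrices $P$ obeying $\det P=D$ and (\ref{trace}) form a bounded set, since a bounded affine variety is finite. Suppose they do not. We rescale $u$ by the largest modulus of a zero of the entries and pass to a limit. This yields monic polynomials $p_{ij}$, one of which has a zero of modulus one. If $\delta=\delta'=0$ the two equations give $p_{11}p_{22}=p_{12}p_{21}=u^N$, a contradiction. This argument is uniform for parameters near any point with $\delta=\delta'=0$ that obeys (\ref{H2}), even if $\eta=0$ there.

In the other cases we get $p_{11}p_{22}=p_{12}p_{21}$, so that $p_{ij}=f_ig_j$ with monic factors. Then (\ref{WW}) gives $[f][g]\propto u^N$. Here $[f]$ is $f_1f_2$ if $\delta=0$ and the Wronskian of $f_1,f_2$ if $\delta=1$, and similarly for $[g]$ and $\delta'$. If two polynomials of degrees $d_1<d_2$ have a monomial Wronskian, they span $u^{d_1}$ and $u^{d_2}$, as one sees by comparing its degree with its order at zero. The absence of the term $u^m$ then makes every $p_{ij}$ a monomial, which is again a contradiction.

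To prove (II) we deform the free point, as is done for rational chains in \cite{TV} from an extreme twist. Let $\pi_*\in\Pi$ have $\eta=0$, all lines equal to $(1,0,0,1,\mathrm i,1)$, and twists with
\begin{equation}
q_\up\neq q_\dn,\qquad q_\sigma q_{\sigma'}\neq(-1)^N\quad\text{for all }\sigma,\sigma' .
\label{twist}
\end{equation}
Then $l=y^N$, $r=\mathrm i^N$ and $\delta=\delta'=0$. We call the solutions of $q_\sigma y^N=\mathrm i^N$ the $\sigma$-momenta. By (\ref{twist}) the $2N$ momenta have distinct values of $u$, and $J$ does not vanish on them. At $\pi_*$ the equations $\det P=D$ and (\ref{trace}) become
\[
(e_\up-e_\dn)P_{12}P_{21}=E-e_\up D,\qquad (e_\up-e_\dn)P_{11}P_{22}=E-e_\dn D .
\]
The right sides have simple zeros at the $\up$- and $\dn$-momenta respectively. A solution of type $(k,m)$ is thus a choice of $k$ $\up$-momenta for $P_{21}$ and $m$ $\dn$-momenta for $P_{11}$. Its Jacobian is a product of two non-zero resultants. By the implicit function theorem and the uniform bound above, there are exactly $\binom Nk\binom Nm$ solutions $P$ at all points near $\pi_*$.

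Each of them has a unique $Q$ up to sign. Indeed, $S=-M_{21}$ has $n$ simple zeros $u_j$. At these points $M$ is triangular, with the distinct eigenvalues $r\bar l$ and $l\bar r$. So exactly one preimage $y_j$ of $u_j$ obeys $M_{11}(u_j)=r\bar l(y_j)$, and (\ref{sys}) forces the $y_j$ to be the zeros of $Q_1$. Conversely, define $Q_1$ by these zeros and $Q_1\bar Q_1=S$, and put $\bar Q_2=(M_{11}-r\bar l)/Q_1$. The other two entries of (\ref{sys}) then follow from $\tr M=E$ and $\det(M-r\bar l\,\mathbf 1)=0$.

By (\ref{Fa}) the $y_j$ tend to the chosen momenta at $\pi_*$. For $\eta\neq0$ the roots are regular. Indeed, (\ref{BAE}) shows that $p(u_j+\eta)$ and $p(u_j-\eta)$ can only vanish together, whereas the zeros of $p$ stay far apart.

The vectors (\ref{Psi}) are continuous up to $\pi_*$, where the spin roots are $w_i=u(y_i^\dn)$. The zeros of $\zeta$ now force $w_i$ and $y_i^\dn$ onto the same site. The pair factor of two equal particles is non-zero and antisymmetric. That of two opposite particles is $[u(y)-u(y')]/(y-y')$, whatever their order and also when they share a site. So $\Psi$ is a non-zero multiple of the tensor product of two Slater determinants, made of the plane waves $y^{j-1}\mathrm i^{N-j}$ with the chosen momenta. These products form a basis, and so do the Bethe vectors near $\pi_*$.

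The property stated in (II) therefore holds at all points near $\pi_*$ with $\eta\neq0$. By Chevalley's theorem it defines a constructible set. Hence it holds generically on every irreducible subvariety through $\pi_*$ on which $\eta\not\equiv0$, which proves (II). We denote by $\Pi^\circ$ a dense Zariski open subset of $\Pi$ on which it holds in all sectors, together with $\eta\ne0$, (\ref{H2}) and $\delta=\delta'=0$.

We next prove (III). We approach the given point by a sequence in $\Pi^\circ$ and follow normal solutions $(P_\nu,Q_\nu)$ of type $(k,m)$, passing to subsequences freely. These solutions may diverge when $\delta+\delta'>0$, and we control them by minimizing a norm along gauge orbits, an idea taken from \cite{KN}. Write $K_\nu=\hat K_\nu e^{2\eta_\nu\alpha_\nu\sigma^z}$, with $\hat K_\nu$ scalar and $\alpha_\nu\to0$ if $\delta=1$, and with $\alpha_\nu=0$ otherwise. Define $\hat K'_\nu$ and $\alpha'_\nu$ in the same way. Then
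\[
\hat P_\nu=e^{\alpha_\nu u\sigma^z}P_\nu\,e^{\alpha'_\nu u\sigma^z},\qquad \hat Q_\nu=Q_\nu\,e^{\alpha'_\nu(u-\eta_\nu)\sigma^z}
\]
solve (\ref{sys}) with the twists $\hat K_\nu,\hat K_\nu'$, which commute with the gauge group $\mathcal G$ of the limit point. The function $\Omega_\nu$ is unchanged on the curve $u(y)-u(y')=2\eta_\nu$.

Write the entries of $\hat Q_\nu$ as $f(u)+yg(u)$. These functions $f,g$ and the entries of $\hat P_\nu$ are annihilated by $\prod_{\pm,\pm}(\partial_u\pm\alpha_\nu\pm\alpha'_\nu)^{2N+1}$, and we measure them by the Euclidean norm of their initial data at $u=0$. Bounded sequences then have subsequences converging locally uniformly to polynomials. We gauge transform $(\hat P_\nu,\hat Q_\nu)$ so that $\|\hat P_\nu\|$ is at most twice its infimum over $\mathcal G$. This infimum is positive because $D\neq0$.

Suppose that $\|\hat P_\nu\|\to\infty$. The limit $P_\infty$ of $\hat P_\nu/\|\hat P_\nu\|$ has norm at least $1/2$ on its whole orbit, and it satisfies $\det P_\infty=0$ and (\ref{trace}) with $E=0$. Its entries therefore have the form $f_ig_j$, and (\ref{trace}) factorizes as
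\[
(q_\up f_1^+f_2^--q_\dn f_1^-f_2^+)(g_1^+g_2^--\kappa g_1^-g_2^+)=0 .
\]
If the first factor vanishes, then $f_1f_2=0$ when $\delta=0$, and $f_1,f_2$ are proportional when $\delta=1$. In either case $\mathcal G$ can make $P_\infty$ arbitrarily small. The second factor is treated in the same way, so we have a contradiction and $\hat P_\nu$ is bounded. The row $\hat Q_\nu$ is bounded too. Otherwise the off-diagonal entries of (\ref{sys}) would give a non-zero Laurent polynomial $f$ with $f\bar f=0$.

We thus obtain in the limit a solution of (\ref{sys}). By (I) it is gauge equivalent to $(P,y^jQ)$, with $(P,Q)$ normal of some type $(k_0,m_0)$. To find $j$ we consider the branches of $u(y)-u(y')=2\eta$ on which $y'/y\to1$ as $y\to\infty$ and as $y\to0$. By (\ref{expo}) the $\Omega_\nu$ are $O(y^{n+N})$ on the first branch and $O(y^{n-N})$ on the second. By the maximum principle their limit obeys the same bounds. Again by (\ref{expo}), this limit is exactly of order $y^{n_0+2j+N}$ and $y^{n_0+2j-N}$ on the two branches. When $\delta'=1$ the top terms cancel, and the next ones are proportional to $\eta(N+1-n_0)\neq0$. Hence $n=n_0+2j$. Since $c_0^2/(a_0^2x\xi)=1/\mu_0$, the eigenvalues tend to $\mu_0^{-j}\Lambda$.

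The two entries of $y^jQ$ are linearly independent because $J\neq0$. Their span therefore contains the limits of the suitably normalized entries of $Q_\nu$. These are non-zero Laurent polynomials with exponents in $[0,n]$ and $[n-N,N]$ respectively. If $\delta'=1$, Eq.~(\ref{expo}) gives $j\ge0$ and $j+n_0\le N$. If $\delta'=0$ the two entries are not mixed, and we get $j=0$. If in addition $\delta=0$, the degrees of the entries of $P$ cannot increase in the limit, so the type is $(k,m)$.

We carry out this procedure for all $\binom Nk\binom Nm$ solutions at once. The characteristic polynomial of $T$ then factorizes over the limiting functions. The auxiliary lines form an irreducible variety, so every eigenvalue is one of these functions, and (III) follows.

It remains to prove (IV). We shall show that every normal solution can be deformed into $\Pi^\circ$. The degrees (\ref{deg}) jump at degenerate twists, and we first remove this jump. Let
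\[
H=\begin{pmatrix}1&0\\h_1&1\end{pmatrix},\quad H'=\begin{pmatrix}1&h_2\\0&1\end{pmatrix},\qquad P=H\tilde PH',\quad Q=\tilde QH'^-.
\]
Here $h_1$ is the monomial of degree $k-m+1$ that cancels the top term of $P_{21}$ if $\delta=1$, and $h_2$ is the monomial of degree $N-n+1$ that cancels the top term of $P_{12}$ if $\delta'=1$. Otherwise they are zero. The pair $(\tilde P,\tilde Q)$ solves (\ref{sys}) with the twists
\begin{equation}
\tilde K=\begin{pmatrix}q_\up&0\\ \tau_1&q_\dn\end{pmatrix},\quad \tilde K'=\begin{pmatrix}1&\tau_2\\0&\kappa\end{pmatrix},\qquad
\tau_1=q_\dn h_1^+-q_\up h_1^-,\quad \tau_2=\kappa h_2^+-h_2^- ,
\label{tri}
\end{equation}
where $\tau_1,\tau_2$ are zero or have degrees $k-m$ and $N-n$. The degrees of $\tilde P$ are bounded by (\ref{deg}) with $\delta=\delta'=0$. For $\tilde P_{22}$ this follows from $\det\tilde P=D$. Consequently the transformed matrix $M$ lies in the space $\mathcal M$ of matrices whose entries $11,22,21,12$ have degrees at most $N,N,n,2N-n$. The entry $11$ of (\ref{sys}) then shows that the exponents of $\tilde Q_2$ lie in $[n-N,N]$.

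We now keep $\tau_1,\tau_2$ fixed and let the point of $\Pi$ vary. Under the above bounds $\tilde P$ and $\tilde Q$ contain $4N+6$ unknown coefficients. We impose $\det\tilde P=D$, which is $N+1$ equations, and the first relation in (\ref{cons}), which is $N$ equations. The two sides $M_P,M_Q$ of the matrix equation (\ref{sys}) then lie in $\mathcal M$ and have the same determinant, so that
\begin{equation}
\tr\big[\adj(M_P+M_Q)\,(M_P-M_Q)\big]=0 .
\label{polar}
\end{equation}

At the initial solution the map $Y\mapsto\tr[\adj(M)Y]$ sends $\mathcal M$ onto the polynomials of degree at most $2N$. Indeed, for $n\le N$ its image contains $Ef+(M_{11}+sM_{21})g$ for all $\deg f,\deg g\le N$ and $\deg s\le N-n$. At a zero of $E$ we have $\det M\neq0$ by (\ref{H1}), so $M_{11}$ and $M_{21}$ do not both vanish there. For generic $s$ the forms $E$ and $M_{11}+sM_{21}$ of degree $N$ are therefore coprime, which gives the claim. For $n>N$ one uses $M_{12}$ instead.

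Let $\mathcal S$ be a complement of the kernel of this map. It has dimension $2N+1$, while $\dim\mathcal M=4N+4$. The condition $M_P-M_Q\in\mathcal S$ is thus $2N+3$ equations, and by (\ref{polar}) it implies $M_P=M_Q$ near the initial solution. Altogether the system is locally defined by $4N+4$ equations. Every component through our solution therefore has dimension at least $\dim\Pi+2$.

The fibre over the initial point of $\Pi$, on the other hand, has local dimension at most two. Its nearby points give, through $H$ and $H'$, solutions of (\ref{sys}) with the degrees (\ref{deg}). By (I) these lie in finitely many orbits of the triangular part of $\mathcal G$, which has dimension $2+\delta+\delta'$. The prescribed leading coefficients of $h_1$ and $h_2$ remove $\delta+\delta'$ of these dimensions. Hence the component projects densely to $\Pi$, and our solution is a limit of solutions lying over $\Pi^\circ$.

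Over $\Pi^\circ$ the last two equations in (\ref{tri}) can be solved for polynomials $h_1,h_2$ of the same degrees as $\tau_1,\tau_2$. This restores the diagonal twists and gives a solution that is normal of type $(k,m)$ after a diagonal gauge transformation. It changes $P_{11}$ and $Q_1$ only by constant factors. By (II) the function (\ref{Lam}) is an eigenvalue at these points, and it converges to that of our solution. A limit of the normalized eigenvectors is the required eigenvector.

Finally, suppose that two normal solutions $(P,Q)$ and $(P^*,Q^*)$ have the same $\Lambda$, which is non-zero by the growth of $\Omega$ found above. They have the same $n$, because $\Lambda\propto\theta_0^n$ at fixed $a_0,\beta_0,\xi$. So they have the same $\Omega$ on the curve $u(y)-u(y')=2\eta$. The matrix with rows $Q,\bar Q$ has determinant $J\neq0$, and hence $Q^*=Qg'(u)$ with $g'$ rational and $\det g'=1$. Using both preimages of $u(y)$ and of $u(y')$ we get $g'^+K'=K'g'^-$. A rational solution of this equation is constant and commutes with $K'$. After gauging it away the two matrices $M$ coincide, and $g=P^*P^{-1}$ satisfies $g^-K=Kg^+$. So $g$ is also a gauge transformation, and the proof of (IV) is complete.

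Let us apply these results to the Hubbard chain with $N\ge2$ sites. We take all vertical lines equal to $(1,0,0,1,\mathrm i,1)$ and $\eta=\mathrm iU/2$. Conditions (\ref{H1}) and (\ref{H2}) then hold for all $U\neq0$ and all twists. On the auxiliary line we put
\[
a_0=d_0=\cos\lambda,\quad b_0=c_0=\sin\lambda,\quad \theta_0=\mathrm ie^{\vartheta},\qquad \sinh\vartheta=\tfrac U4\sin2\lambda .
\]
Then $R=L_\up L_\dn\diag(1,e^\vartheta,e^\vartheta,1)_0/\cos^2\lambda$ with $L=L^++L^-$, which is Shastry's operator. After a Jordan--Wigner transformation, $Un/2-T^{-1}\partial_\lambda T|_{\lambda=0}$ is the Hamiltonian
\[
\mathcal H=-\sum_{j,\sigma}\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+c^\dagger_{j+1,\sigma}c_{j\sigma}\big)+U\sum_jn_{j\up}n_{j\dn},
\]
with boundary twists $q_\sigma$. For $y_j=\mathrm ie^{-\mathrm ik_j}$, Eqs.~(\ref{BAE}) are the Lieb--Wu equations \cite{LW}. The curly bracket in (\ref{Lam}) is $1+O(\lambda^N)$, so the energy is $\mathcal E=-2\sum_j\cos k_j$, summed over the zeros of $Q_1$. For periodic boundary conditions the system (\ref{sys}) becomes
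\begin{equation}
\det P=1,\qquad P(u-\eta)^{-1}P(u+\eta)\begin{pmatrix}1&0\\0&(-1)^N\end{pmatrix}=\Big(\frac{\mathrm i}{y}\Big)^N\mathbf 1+\begin{pmatrix}\bar Q_2\\-\bar Q_1\end{pmatrix}(Q_1,Q_2).
\label{Hub}
\end{equation}

Statements (III) and (IV) now give the following. \emph{For every $U\neq0$ the energies of the periodic Hubbard chain are exactly the numbers $\mathcal E+jU$, where $\mathcal E$ runs over the energies of the normal solutions of (\ref{Hub}), $j=0$ for odd $N$, and $0\le j\le N-n$ for even $N$.} That all these values of $j$ occur follows from Yang's pairing symmetry \cite{YA}. Its raising operator adds $U$ to the energy and can be applied $N-n$ times to any state with $n\le N$ electrons. The proof of (II) shows in addition that, for twists obeying (\ref{twist}), the Bethe vectors form a basis for all but finitely many $U$.

As an illustration take $N=2$ and the type $(1,1)$. One finds $P_{11}=u$ and $P_{21}=u^2+\tau$ with $\tau^2+\eta^2\tau+4\eta^2=0$, and $\mathcal E=U-4\tau/U$. This gives $\mathcal E^2-U\mathcal E-16=0$, the known equation for the two levels that are singlets of both spin and pairing.

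We close with some remarks on the scope of these results. At non-generic points, such as the periodic Hubbard chain, (III) and (IV) determine the eigenvalues but not the dimensions of the eigenspaces. We have not proved that each solution carries a single symmetry multiplet, as is known for the Heisenberg chain \cite{MTV}. Nor have we treated the parameters excluded by (\ref{H1}) and (\ref{H2}). The branches $AB=0$ of \cite{MA} lie on the boundary of our family. With the constants restored one has $u=Ay+B/y$, and as $B\to0$ the last root of $\Sigma_3$ tends to zero. The corresponding term of (\ref{Lam}) then no longer depends on the positions of the Bethe roots, which is the peculiarity noticed in \cite{MA}. Finally, it would be interesting to express the norms of the vectors (\ref{Psi}) through the Jacobian of the system (\ref{sys}). This could give access both to the multiplicities and to the norm formula conjectured by G\"ohmann and Korepin \cite{GK}.

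\end{document}
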